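\documentclass[11pt,letterpaper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{claim}[lemma]{Claim}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}

\newcommand{\Bl}{\operatorname{Bl}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\PP}{\mathbb{P}}

\title{Automorphisms of very general blow up, by moving one point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Sarkar's theorem that a projective variety of
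dimension $\geq 2$, other than a rational surface, has trivial automorphism
group once enough very general points are blown up. The proof differentiates an
automorphism with respect to one of the points.
\end{abstract}
\maketitle

\section{Introduction}
All varieties in this note are complex. In many families of projective
varieties, a sufficiently general member has no symmetry. Apart from a few
exceptions, this happens for hypersurfaces \cite{MM} and for complete
intersections \cite{CPZ}, \cite{LZ}. Sarkar \cite[Theorem A]{Sarkar} showed
that it also happens for blow-ups of a fixed variety at points. Our purpose is
to give a simpler proof of that result.

\begin{maintheorem}[Sarkar]\label{A}
Suppose that the projective variety $X$ has dimension $n\geq2$ and is not a
rational surface. There is an integer $r_0$ such that, if $r\geq r_0$ and
$(p_1,\ldots,p_r)\in X^r$ is very general, then
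$\operatorname{Aut}(\Bl_{p_1,\ldots,p_r}X)=\{\mathrm{id}\}$.
\end{maintheorem}

The corresponding statement for $\PP^2$ is proved in \cite{Hirschowitz} and
\cite{Koitabashi}, and \cite{Gachet} treats pseudoautomorphisms of $\PP^3$
blown up at eight points. The proof in \cite{Sarkar} descends an automorphism
to a contraction and counts dimensions according to how the points are
permuted. Most of its work goes into ruled surfaces, where an automorphism may
exchange the components of a fibre. These are handled by elementary
transformations and a dimension estimate for twisted endomorphisms of a rank
two bundle with prescribed square.

We replace these steps by one argument, which is the same for every $X$. Fix
$p_2,\ldots,p_r$ and let $p_1$ move. An automorphism of a very general blow-up
moves along with it (\S2), and its derivative is a meromorphic vector field on
$X$. The poles of this field can be cleared by a section of a line bundle $L$
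that depends only on $X$ (\S3). The result is a section of $T_X\otimes L$
vanishing at $p_2,\ldots,p_r$, so it is zero for large $r$. It follows that the
automorphism does not depend on $p_1$ and yet fixes $p_1$, so it is the
identity (\S4). This gives $r_0=h^0(X,T_X\otimes L)+1$.

The idea of extending an automorphism of a very general fibre and then
differentiating it is not new. Chen, Pan and Zhang
\cite[Proposition 2.1]{CPZ} use it to show that such an automorphism fixes the
Kodaira--Spencer classes. Vector fields with poles on exceptional divisors are
used in \cite{Grivaux} to describe deformations of rational surfaces. From
\cite{Sarkar} we take the reduction to smooth surfaces, the notion of a
$(-1)$-hypersurface, and the statement of Lemma \ref{disjoint}, which we
reprove. No result of these three papers is assumed.

\section{Notation and preliminaries}
\begin{itemize}
\item Varieties are reduced and irreducible, and $X_{\reg}$ is the smooth locus
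of $X$. A \emph{very general} point is one outside a suitable countable union
of proper closed subvarieties.

\item A \emph{vector field} on a possibly singular variety or complex space $X$
is a section of $T_X=\mathcal{H}om(\Omega_X,\cO_X)$, that is, a derivation of
$\cO_X$. On a variety this sheaf is coherent and torsion-free. On a projective
variety we identify holomorphic and algebraic sections of coherent sheaves, by
GAGA.

\item An automorphism carries the exceptional divisor over a smooth point to a
divisor of the following kind.
\begin{definition}
A $(-1)$-hypersurface in an $n$-dimensional projective variety $Y$ is a divisor
$D\cong\PP^{n-1}$ contained in $Y_{\reg}$, with $\cO_Y(D)|_D\cong\cO(-1)$.
\end{definition}

\begin{lemma}\label{disjoint}
If $n\geq3$, then the $(-1)$-hypersurfaces in $Y$ are pairwise disjoint and
finite in number.
\end{lemma}
\begin{proof}
If two distinct ones $D,D'$ meet, then $D\cap D'$ has dimension $n-2$, so it
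contains a curve $\Gamma$. As $D|_{D'}$ is a nonzero effective divisor on a
projective space, $D\cdot\Gamma>0$. As $\Gamma\subset D$, also
$D\cdot\Gamma<0$, which is absurd. Hence $D$ has degree $-1$ on a line in $D$
and degree $0$ on a line in any other $D'$. So the classes $c_1(\cO_Y(D))$ are
linearly independent in the finite dimensional space $H^2(Y,\mathbb{Q})$.
\end{proof}

\item We recall why automorphisms of a very general fibre deform.
\begin{lemma}\label{extend}
Let $\cY\to W$ be a flat projective morphism to a smooth variety. For very
general $w\in W$, every automorphism $\varphi$ of $\cY_w$ extends to a
holomorphic automorphism of $\cY|_V$ over $V$, for some analytic neighbourhood
$V$ of $w$.
\end{lemma}
\begin{proof}
By \cite[\S4.c]{Grothendieck}, the automorphism functor of $\cY/W$ is
represented by an open subscheme $A$ of the Hilbert scheme of
$\cY\times_W\cY$ over $W$. So $A$ is a countable union of schemes of finite
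type, and can be partitioned into countably many smooth locally closed
subvarieties $A_k$. By generic smoothness
\cite[Corollary III.10.7]{Hartshorne}, there are dense Zariski open sets
$W_k\subset W$ such that $A_k\to W$ is a submersion at every point lying over
$W_k$. Let $w\in\bigcap_kW_k$. Then $\varphi$ is a point of some $A_k$ over
$w$, so $A_k\to W$ has a local holomorphic section through $\varphi$. Pull back
the universal automorphism along this section.
\end{proof}
\end{itemize}

\section{An auxiliary result}
We first find the line bundle that will clear the poles. What matters is that
it depends neither on the points blown up nor on their number.

\begin{theorem}\label{bound}
Let $X$ be a projective variety of dimension $\geq3$, or a smooth nonrational
projective surface. There is a line bundle $L$ on $X$ with the following
property. If $\pi:Y\to X$ is the blow-up at any finite subset of $X_{\reg}$ and
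$D\subset Y$ is a $(-1)$-hypersurface, then some nonzero $s\in H^0(X,L)$
vanishes on $\pi(D)$.
\end{theorem}

\begin{proof}
Castelnuovo's criterion \cite[Theorem V.1]{Beauville} says that a smooth
projective surface with $h^0(2K_X)=h^1(\cO_X)=0$ is rational. So one of the
three cases below occurs. In the first two we find a closed set
$Z\subsetneq X$, depending only on $X$, which contains $\pi(D)$ unless $D$ is
one of the exceptional divisors $E_i$ of $\pi$. Any very ample $L$ with a
nonzero section vanishing on $Z$ then works, since $L$ also has a nonzero
section vanishing at any given point.

\noindent\textbf{Case 1:} $\dim X\geq3$.

If $D$ is not one of the $E_i$, it is disjoint from them by Lemma
\ref{disjoint}, so $\pi(D)$ is a $(-1)$-hypersurface in $X$. Let $Z$ be the
union of the finitely many $(-1)$-hypersurfaces in $X$.

\noindent\textbf{Case 2:} $X$ is a surface with $h^0(2K_X)>0$.

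Fix $Z\in|2K_X|$. By adjunction $K_Y\cdot D=-1$, so $D$ is a component of the
effective divisor $\pi^*Z+2\sum E_i\sim2K_Y$.

\noindent\textbf{Case 3:} $X$ is a surface with $h^1(\cO_X)>0$.

The Albanese map, followed by a projective embedding, is a nonconstant morphism
$\alpha:X\to\PP^m$. Every map from $D\cong\PP^1$ to an abelian variety is
constant, so $\alpha(\pi(D))$ is a point. Some hyperplane passes through this
point and does not contain $\alpha(X)$. So $L=\alpha^*\cO(1)$ works.
\end{proof}

\section{Automorphism of blow up at a moving point}
In this section we show that only the identity can deform with $p_1$. Let $X$
and $L$ be as in Theorem \ref{bound}, and $n=\dim X$. Fix distinct points
$p_2,\ldots,p_r\in X_{\reg}$ such that
\begin{equation}\label{general}
\text{no nonzero section of $T_X\otimes L$ vanishes at all of $p_2,\ldots,p_r$.}
\end{equation}
Let $X'=\Bl_{p_2,\ldots,p_r}X$, with exceptional divisors $E_2,\ldots,E_r$. Let
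$U\subset X_{\reg}\setminus\{p_2,\ldots,p_r\}$ be a coordinate ball, which we
also regard as a subset of $X'$. Let $\cY$ be the blow-up of $X'\times U$ along
the diagonal $\{(t,t)\mid t\in U\}$, with exceptional divisor $\cE$, and let
$\pi:\cY\to X'\to X$ be the natural map. The fibre of $\cY\to U$ over $t$ is
$Y_t=\Bl_{t,p_2,\ldots,p_r}X$. The restriction $\pi_t:Y_t\to X$ is the
blow-down, and $\cE_t=\cE|_{Y_t}$ is the exceptional divisor over $t$.

\begin{proposition}\label{moving}
Every holomorphic automorphism $\Phi$ of $\cY$ over $U$ is the identity.
\end{proposition}

\begin{proof}
Let $t_1,\ldots,t_n$ be the coordinates on the base $U$. The vector field
$\partial/\partial t_a$ on $X'\times U$ gives a holomorphic vector field
$\theta_a$ on $\cY\setminus\cE$, and $d\pi(\theta_a)=0$.

To see how $\theta_a$ behaves along $\cE$, let $x_1,\ldots,x_n$ be the same
coordinates on $U\subset X'$, and put $u_c=x_c-t_c$. The $b$-th standard chart
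of the blow-up has coordinates $t_1,\ldots,t_n$, $u_b$ and $w_c=u_c/u_b$ for
$c\neq b$. In this chart $\cE=\{u_b=0\}$ and
\[
\theta_a(t_c)=\delta_{ac},\qquad
\theta_a(u_b)=-\delta_{ab},\qquad
\theta_a(w_c)=\frac{\delta_{ab}w_c-\delta_{ac}}{u_b}.
\]
Since $n\geq2$, the field $\theta_a$ has a pole of order exactly one along
$\cE$.

\begin{claim}\label{invariant}
$\Phi_*\theta_a=\theta_a$ for every $a$.
\end{claim}
\begin{proof}
The difference $\xi=\Phi_*\theta_a-\theta_a$ is a section of
$T_{\cY}(\cE+\Phi(\cE))$. As $\Phi$ is over $U$, we have $\xi(t_c)=0$ for all
$c$. So $\xi$ can be restricted to the fibres. Fix $t\in U$ and put
$D=\Phi(\cE_t)$, a $(-1)$-hypersurface in $Y_t$. The restriction $\xi_t$ of
$\xi$ is a section of $T_{Y_t}(\cE_t+D)$.

By Theorem \ref{bound}, there is a nonzero $s\in H^0(X,L)$ such that $\pi_t^*s$
vanishes on $D$. Then
\[
\eta=\xi_t\otimes\pi_t^*s
\]
is holomorphic on $Y_t\setminus\cE_t$. In particular it gives a section of
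$T_X\otimes L$ on $X\setminus\{t,p_2,\ldots,p_r\}$. The omitted points are
smooth and $n\geq2$, so by Hartogs' theorem this section extends to
$\overline\eta\in H^0(X,T_X\otimes L)$.

We check that $\overline\eta$ vanishes at $p_j$ for $j\geq2$. After
trivializing $L$ near $p_j$, we may view $\eta$ as a holomorphic vector field
near $E_j$. Its normal component along $E_j$ is a section of
$\cO_{\PP^{n-1}}(-1)$, hence zero, so $\eta$ is tangent to $E_j$. Therefore, if
$z$ is a local function vanishing at $p_j$, then
$\overline\eta(z)\circ\pi_t=\eta(z\circ\pi_t)$ vanishes on $E_j$. This says
that $\overline\eta(p_j)=0$.

Now \eqref{general} gives $\overline\eta=0$. Since $s\neq0$, we get $\xi_t=0$,
and since $t$ was arbitrary, $\xi=0$.
\end{proof}

Comparing poles in Claim \ref{invariant} gives $\Phi(\cE)=\cE$. On
$\cY\setminus\cE$, the Claim gives
\[
d(\pi\circ\Phi)(\theta_a)=d\pi(\theta_a)=0\qquad\text{for all }a.
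\]
So for fixed $x\in U$, the point $\pi(\Phi(x,t))$ is independent of $t$ in the
connected set $U\setminus\{x\}$. Let $t$ tend to $x$ along a straight line.
Then $(x,t)$ tends in $\cY$ to a point of $\cE_x$. As $\Phi(\cE_x)=\cE_x$ and
$\pi(\cE_x)=\{x\}$, the constant value of $\pi(\Phi(x,t))$ is $x$. Thus
$\Phi(x,t)=(x,t)$ for all distinct $x,t\in U$. So $\Phi$ is the identity on a
nonempty analytic open subset of each variety $Y_t$, and therefore on all of
$Y_t$.
\end{proof}

\section{Proof of Theorem \ref{A}}
If $X$ is a surface, let $\widetilde X$ be the minimal resolution of its
normalization. For $p_i\in X_{\reg}$, the same construction applied to
$\Bl_{p_1,\ldots,p_r}X$ yields $\Bl_{p_1,\ldots,p_r}\widetilde X$. By
uniqueness of the normalization and of the minimal resolution, automorphisms of
the former lift to the latter. So in dimension two we may assume that $X$ is
smooth.

Take $L$ from Theorem \ref{bound}, and let
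\[
r\geq r_0:=h^0(X,T_X\otimes L)+1.
\]
Let $W\subset(X_{\reg})^r$ be the variety of $r$-tuples of distinct points.
Condition \eqref{general} is the injectivity of an evaluation map, so it is
Zariski open on $W$. It also holds somewhere on $W$. Indeed, choose
$p_2,p_3,\ldots$ in turn. As long as the space of sections vanishing at the
points already chosen is nonzero, a general further point lowers its dimension.

Blow up $X\times W$ along the $r$ disjoint tautological sections. These lie in
$X_{\reg}\times W$, so we get a flat projective family over $W$ with fibres
$\Bl_{p_1,\ldots,p_r}X$. A very general $(p_1,\ldots,p_r)\in W$ satisfies both
\eqref{general} and the conclusion of Lemma \ref{extend}. So any automorphism
$\varphi$ of $\Bl_{p_1,\ldots,p_r}X$ extends over a neighbourhood of this point
of $W$. Restrict the extension to $U\times\{(p_2,\ldots,p_r)\}$, where $U$ is a
small coordinate ball around $p_1$. The restricted family is the family
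$\cY\to U$ of \S4, so $\varphi=\mathrm{id}$ by Proposition \ref{moving}. \qed

\begin{remark}
For $X$ as in Theorem \ref{bound}, only one of the points has to be very
general. Fix any $p_2,\ldots,p_r$ satisfying the open condition
\eqref{general}, and apply Lemma \ref{extend} over
$X_{\reg}\setminus\{p_2,\ldots,p_r\}$. Proposition \ref{moving} then shows that
$\Bl_{p_1,\ldots,p_r}X$ has trivial automorphism group for very general $p_1$.
By \cite[Remark 5.1]{Sarkar}, it is not always enough for all $r$ points to be
merely general.
\end{remark}

\begin{remark}
Rational surfaces are excluded only because of Theorem \ref{bound}. Its
conclusion fails for $\PP^2$, whose blow-up at nine very general points
contains $(-1)$-curves of unbounded degree. Like \cite{Sarkar}, we do not
settle the case of an arbitrary rational surface.
\end{remark}

\end{document}
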